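\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\E{\mathbb E}
\def\A{\mathbb A}
\def\F{\mathcal F}
\def\M{\mathcal M}

\begin{document}

\title{\textbf{The Square Variation of the Primes to a Single Modulus}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove unconditionally that the square variation of the error term in the prime number theorem exceeds $x\log x$ by an unbounded factor. The same holds for the primes in progressions to any single modulus, as soon as the average number of primes in a progression is large. On the Generalized Riemann Hypothesis, we bound the variation by $O(x\log^4 x)$.
\end{abstract}

\section{Introduction}
For coprime $a,q$ and an interval $I$ containing $|I|$ integers, let
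\[
\theta(I;q,a):=\sum_{\substack{p\in I\\ p\equiv a \bmod q}}\log p,
\qquad
E(I;q,a):=\theta(I;q,a)-\frac{|I|}{\phi(q)}.
\]
By the Barban-Davenport-Halberstam Theorem \cite{D}, the variance $\sum_a E([1,x];q,a)^2$ is $O(x\log x)$ on average over large moduli $q$. Lewko and Lewko \cite{LL} introduced a larger quantity, which measures the fluctuations of the primes on all scales at once. With $\mathcal P_x$ denoting the set of partitions of $\{1,\ldots,\lfloor x\rfloor\}$ into intervals, it is the square variation
\[
V(x;q):=\sum_{\substack{a\le q\\(a,q)=1}}\ \max_{\pi\in\mathcal P_x}\sum_{I\in\pi}E(I;q,a)^2 .
\]
They bounded its average as follows:

\begin{theorem}[Lewko-Lewko]
If $A>0$ and $x(\log x)^{-A}\le Q\le x$, then
\[
\sum_{q\le Q}V(x;q)\ll_A xQ\log^3x .
\]
\end{theorem}

Since a partition may be cut at the primes, the variation controls the sum of the squares of the prime gaps. In particular, the bound $V(x;1)\ll x\log x$ would imply the following:

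\begin{conjecture}[Erd\H{o}s \cite{E}]\label{conj:erdos}
With $p_i$ denoting the $i$th prime, $\sum_{p_{i+1}\le x}(p_{i+1}-p_i)^2\ll x\log x$.
\end{conjecture}

Lewko and Lewko asked for the asymptotic size of the variation when $q=1$. They noted that it is not $x\log x$, because Cheer and Goldston \cite{CG} had shown that the sum in Conjecture \ref{conj:erdos} is at least $(193/192-o(1))x\log x$ (see also \cite{BLZ}). They left open whether it could be $Cx\log x$ for a larger constant $C$. To our knowledge, all earlier lower bounds are constant multiples of $x\log x$.

We show that no constant suffices. The result needs no hypothesis and no averaging over $q$. It depends only on
\[
H:=\frac{x}{\phi(q)\log x},
\]
the average number of primes up to $x$ in a reduced class. Let $V^+(x;q)$ and $V^-(x;q)$ be defined like $V(x;q)$, but counting only the intervals on which $E(I;q,a)$ is positive or negative, respectively. Both are at most $V(x;q)$.

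\begin{theorem}\label{thm:main}
There are absolute constants $c,H_0>0$ such that, whenever $x\ge3$, $q\le x$ and $H\ge H_0$,
\[
V^{\pm}(x;q)\ \ge\ c\,x\log x\,\log\log\log H .
\]
\end{theorem}

\begin{corollary}\label{cor:psi}
For all large $x$,
\[
\max_{\pi\in\mathcal P_x}\sum_{I\in\pi}\Big(\sum_{n\in I}(\Lambda(n)-1)\Big)^2\gg x\log x\,\log\log\log x .
\]
\end{corollary}

The range of moduli in Theorem \ref{thm:main} is best possible:

\begin{corollary}\label{cor:threshold}
Along any sequence of pairs $(x,q)$ with $q\le x$ and $x\to\infty$, we have $V(x;q)=O(x\log x)$ if and only if $H=O(1)$.
\end{corollary}

Thus Conjecture \ref{conj:erdos} cannot be proved by bounding the variation, or even its negative part. The same is true of its analog for any modulus with $H\to\infty$.

Theorem \ref{thm:main} comes from a lower bound of iterated logarithm type. For $n$ coprime to $q$, define
\[
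\M^{\pm}(n):=\max_I\ \frac{\max\{0,\pm E(I;q,n)\}}{\sqrt{|I|\log x/\phi(q)}},
\]
where $I$ runs over the intervals with least element $n$ and $\phi(q)\log x\le |I|\le x/2$. The denominator is the standard deviation in Cram\'er's model. We average over $n$ with
\[
\A[f]:=\frac{2q}{\phi(q)x}\sum_{\substack{n\le x/2\\(n,q)=1}}f(n).
\]

\begin{theorem}\label{thm:max}
Under the hypotheses of Theorem \ref{thm:main},
\[
\A\big[(\M^\pm)^{4/3}\big]^{3/4}\gg\sqrt{\log\log\log H}.
\]
\end{theorem}

Maier \cite{Mai} found much larger deviations for the primes in short intervals, but the intervals he constructs are too sparse to give a statement about averages.

We also record an upper bound. On the Generalized Riemann Hypothesis, Lewko and Lewko bounded the square variation of $\theta(I,\chi):=\sum_{p\in I}\chi(p)\log p$ by $x^{3/2}\log x\log(qx)$, and asked whether the exponent $3/2$ can be lowered. A short argument in the manner of Selberg \cite{S} gives the optimal exponent $1$.

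\begin{theorem}\label{thm:GRH}
Assume the Generalized Riemann Hypothesis, and let $x\ge3$ and $q\le x$. Then $V(x;q)\ll x\log^4x$. Moreover, for every non-principal $\chi$ mod $q$,
\[
\max_{\pi\in\mathcal P_x}\sum_{I\in\pi}|\theta(I,\chi)|^2\ll x\log^4x .
\]
\end{theorem}

We do not determine the true order of the variation, and we make no progress on Conjecture \ref{conj:erdos} itself. A random walk of $N$ unit steps has square variation asymptotic to $2N\log\log N$ \cite{LL2}, so we expect that Theorem \ref{thm:main} holds with $\log\log H$ in place of $\log\log\log H$.

The proof of Theorem \ref{thm:max} uses a nonnegative sieve weight that shifts the mean number of primes in an interval by about $\sqrt J$ standard deviations. It is built from divisor sums of $J$ different lengths. One such weight is concentrated on a small set. However, the weights belonging to intervals of very different lengths are nearly independent, so an average of many of them is nearly constant.

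Several ingredients have earlier sources. Polynomials in divisor sums over an interval were used as weights by Goldston and Y{\i}ld{\i}r{\i}m \cite{GY}. The unbounded gain from dividing the level of distribution among many ranges is that of the Maynard-Tao sieve \cite{May}. It was recently used in \cite{O} to suppress the primes in intervals of length $O(\log x)$. Gaussian moments for sifted integers go back to Montgomery and Soundararajan \cite{MS}. The use of many scales together with a covering argument is modeled on the corresponding results for Brownian motion and random walks \cite{T,LL2}.

\section{Preliminaries}\label{sec:prelim}
We write $L:=\log x$. The letter $p$ denotes a prime, $\tau$ is the divisor function, and $\vartheta(n)$ equals $\log n$ if $n$ is prime and $0$ otherwise. All implied constants are absolute. We put
\[
\mathcal E(r):=\max_{y\le x}\ \max_{(a,r)=1}\Big|\sum_{\substack{p\le y\\p\equiv a\bmod r}}\log p-\frac{y}{\phi(r)}\Big| .
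\]
We need the Bombieri-Vinogradov Theorem with the exceptional modulus removed:

\begin{theorem}\label{thm:BV}
There is a constant $c_0>0$ such that for every large $x$ there is a number $p_0$, equal to $1$ or to a prime, with
\[
\sum_{\substack{r\le x^{1/3}\\(r,p_0)=1}}\mathcal E(r)\ll x\,e^{-c_0\sqrt L}.
\]
\end{theorem}

This is the standard proof in \cite[Chapter 28]{D}, with Page's theorem and the estimates of \cite[Chapter 20]{D} used in place of the Siegel-Walfisz Theorem. One takes $p_0$ to be a prime factor of the exceptional conductor, if there is one.

We also use two classical sieve bounds \cite{HR}. First, if $\log y/\log z$ is sufficiently large, then $(y,2y]$ contains $\gg y/\log z$ integers with no prime factor up to $z$. Second, for $k\ge1$,
\begin{equation}\label{eq:pairs}
\sum_{n\le x-k}\vartheta(n)\vartheta(n+k)\ll\frac{k}{\phi(k)}\,x .
\end{equation}

\section{A Lower Bound for the Variation}
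This section contains the proofs of Theorems \ref{thm:main} and \ref{thm:max} and of the two corollaries. Until Section \ref{sec:cor} we assume that $H$, and hence $x$, is large. The symbol $o(1)$ refers to the limit $H\to\infty$, uniformly in $q$.

We begin with the parameters. Let
\[
S:=\lfloor(\log H)^{1/12}\rfloor,\qquad B:=2^S,\qquad J:=\lfloor\tfrac14\log\log S\rfloor,\qquad K:=11\cdot4^J .
\]
Then $J\gg\log\log\log H$ and $K\le\sqrt{\log S}$. Let $P$ be the product of the primes $p\le x$ that do not divide $qp_0$. By Mertens' theorem,
\[
\ell:=\frac{P}{\phi(P)}\asymp\frac{\phi(q)}{q}L=L^{1+o(1)} .
\]
We work with progressions of difference $q$ having
\[
h_s:=\lceil\ell\rceil B^s\qquad(1\le s\le S)
\]
terms. As $B\to\infty$ and $B^S=H^{o(1)}$, we have $\phi(q)L\le qh_s\le x/2$. Finally, let
\[
z:=\exp(\log^2h_S),\qquad D:=\exp(\log^2z).
\]
Since $\log h_S\le L^{1/6}$, we have $\log z\le L^{1/3}$ and $\log D\le L^{2/3}$. Losses will be absorbed using
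\begin{equation}\label{eq:sizes}
\exp(O(8^K))=B^{o(1)},\qquad(\log z)^{O(K)}=h_1^{o(1)},\qquad (Lh_S)^{O(4^K)}=z^{o(1)} .
\end{equation}
The first and third hold because $8^K=S^{o(1)}$. The second holds because $K\log\log z\ll\sqrt{\log S}\,(\log S+\log\log L)$, while $\log h_1\asymp S+\log L$.

\subsection{An Orthonormal Family of Divisor Sums}
Call a prime factor of $P$ \emph{small} if it is at most $z$, and \emph{large} otherwise. For a function of $n$ with period $P$, the symbol $\E$ denotes the mean over $n$ mod $P$. In this model the residues of $n$ modulo different primes are independent.

Let $\beta(n)$ be $1$ if $n$ has no small prime factor and $0$ otherwise. Put
\[
\rho:=\E\beta,\qquad\Pi:=\prod_{p\text{ large}}\Big(1-\frac1p\Big)^{-1}.
\]
Then $\ell=\Pi/\rho$, $1/\rho\ll\log z$ and $\Pi\ll L/\log z$. For $d\mid P$, define
\[
X_d(n):=\prod_{p\mid d}X_p(n),\qquad
X_p(n):=\begin{cases}-1,&p\mid n,\\ 1/(p-1),&p\nmid n.\end{cases}
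\]
These functions are orthogonal, and $\E X_d^2=1/\phi(d)$. Let $\mathcal D$ be the set of squarefree products of large primes.

Let $F(u):=\exp\big(-1/((u-\frac14)(1-u))\big)$ for $\frac14<u<1$, and $F(u):=0$ elsewhere. This standard bump function satisfies $0\le F\le1$ and $F(u)=\int\widehat F(t)e^{itu}\,dt$, where $\widehat F(t)\ll\exp(-c_1\sqrt{|t|})$ for some $c_1>0$. For $1\le j\le J$, define $R_j$ by
\[
\log R_j=\frac{L}{40J\,4^j},
\]
and set
\[
\lambda_j:=G_j^{-1/2}\sum_{d\in\mathcal D}F\Big(\frac{\log d}{\log R_j}\Big)X_d,
\qquad
G_j:=\sum_{d\in\mathcal D}\frac1{\phi(d)}F\Big(\frac{\log d}{\log R_j}\Big)^2 .
\]
The primes will be represented by one further function,
\[
\lambda_0:=\Pi^{-1/2}\sum_{d\in\mathcal D,\ d>1}X_d
=\Pi^{-1/2}\big(\Pi\cdot1_{\{n\text{ has no large prime factor}\}}-1\big).
\]

\begin{lemma}\label{lem:lambda}
The functions $\lambda_0,\ldots,\lambda_J$ have mean zero, $\E\lambda_0^2\le1$, and $\lambda_1,\ldots,\lambda_J$ are orthonormal. Moreover,
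\begin{align}
\sigma_j:=\E\lambda_0\lambda_j&\gg(J4^j)^{-1/2}&&(1\le j\le J),\label{eq:sigma}\\
\E|\lambda_j|^r&\le\Pi^{r/2-1}\exp(O(r2^r))&&(0\le j\le J,\ r\ge2).\label{eq:moment}
\end{align}
\end{lemma}

\begin{proof}
The first assertions follow from the orthogonality of the $X_d$, because $R_{j+1}=R_j^{1/4}$.

Fix $j\ge1$, and note that $\log R_j/\log z\to\infty$. For $R_j^{1/3}\le y\le R_j^{2/3}$, the interval $(y,2y]$ contains $\gg y/\log z$ integers with no prime factor up to $z$. Only $O(yL/z)$ of them fail to be squarefree or share a factor with $qp_0$, and the rest lie in $\mathcal D$. Hence $G_j\gg\log R_j/\log z$. Since $F\ge F^2$, we have $\sigma_j\ge(G_j/\Pi)^{1/2}$, and \eqref{eq:sigma} follows.

For $j=0$, the bound \eqref{eq:moment} follows from $|\lambda_0|\le\Pi^{1/2}$. For $j\ge1$, let $p$ run over the large primes up to $R_j$, and put $\Pi_j:=\prod_p(1-1/p)^{-1}$. Then $\Pi_j\le\Pi$ and $\Pi_j\ll G_j$. We have
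\[
G_j^{1/2}\lambda_j(n)=\int\widehat F(t)\prod_p\big(1+p^{it/\log R_j}X_p(n)\big)\,dt .
\]
The product has absolute value at most $\Pi_j\prod_{p\mid n}m_p$, where $m_p:=\min(2,|t|\log p/\log R_j)$. By Mertens' estimates, $\sum_pm_p/p\ll\log(2+|t|)$. So the $r$th absolute moment of the product is at most
\[
\Pi_j^{r}\prod_p\Big(1-\frac1p+\frac{m_p^r}{p}\Big)
=\Pi_j^{r-1}\prod_p\Big(1+\frac{m_p^r}{p-1}\Big)
\le\Pi_j^{r-1}(2+|t|)^{O(2^r)} .
\]
H\"older's inequality and the decay of $\widehat F$ now give $G_j^{r/2}\E|\lambda_j|^r\le\Pi_j^{r-1}\exp(O(r2^r))$, which implies \eqref{eq:moment}.
\end{proof}

\subsection{A Gaussian Approximation on Many Scales}
For $1\le s\le S$ and $0\le j\le J$, define
\[
u_s(n):=\frac1{\rho h_s}\sum_{0\le i<h_s}\beta(n+iq),\qquad
\xi_{s,j}(n):=\frac1{\sqrt{\rho h_s}}\sum_{0\le i<h_s}\beta(n+iq)\lambda_j(n+iq).
\]

\begin{lemma}\label{lem:small}
We have $\E u_s=1$ and $\E(u_s-1)^2\ll(\log z)/h_s$.
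\end{lemma}

\begin{proof}
We have $\beta/\rho=\sum_dX_d$, summed over the squarefree products $d$ of small primes. Also
\[
X_d(n)=\frac{\mu(d)}{\phi(d)}\sum_{\substack{b\bmod d\\(b,d)=1}}e(bn/d),
\]
where $e(\cdot)$ is the additive character of period $1$. By orthogonality,
\[
h_s^2\,\E(u_s-1)^2=\sum_{d>1}\frac1{\phi(d)^2}\sum_{\substack{b\bmod d\\(b,d)=1}}\Big|\sum_{0\le i<h_s}e(biq/d)\Big|^2 .
\]
Since $(q,d)=1$, complete periods contribute nothing to the innermost sum. After removing them, Parseval's identity bounds the sum over $b$ by $dh_s$. Finally, $\sum_dd/\phi(d)^2\ll\log z$.
\end{proof}

Let $g=(g_{s,j})$ be a centered Gaussian vector with
\[
\E g_{s,j}g_{s',j'}=1_{s=s'}\,\E\lambda_j\lambda_{j'} .
\]
In particular, the $g_{s,j}$ with $j\ge1$ are independent standard Gaussians. Let $\F$ be the $\sigma$-algebra generated by the residues of $n$ modulo the small primes. By a monomial we mean a product of variables, with coefficient $1$.

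\begin{lemma}\label{lem:gauss}
For every monomial $M$ of degree at most $K$,
\[
\big\|\,\E[M(\xi)\mid\F]-\E M(g)\,\big\|_2\le B^{-1/5}.
\]
\end{lemma}

\begin{proof}
Write $M(\xi)=\prod_{t=1}^m\xi_{s_t,j_t}$, and condition on $\F$. Expanding gives a sum over tuples $(i_1,\ldots,i_m)$, where $i_t$ runs over the $\rho h_{s_t}u_{s_t}$ indices $i<h_{s_t}$ with $\beta(n+iq)=1$. The summand is
\begin{equation}\label{eq:summand}
\prod_t(\rho h_{s_t})^{-1/2}\cdot\E\prod_t\lambda_{j_t}(n+i_tq).
\end{equation}
Note that $\rho h_s\ge\Pi B\ge B$ for all $s$.

We first show that distinct indices may be treated as independent. A large prime $p$ exceeds $h_S$ and does not divide $q$. So the events $p\mid n+iq$, for at most $m$ distinct indices $i$, are disjoint and each has probability $1/p$. Their joint law is within $m^2/p^2$ in total variation of the law of independent events of the same probabilities. Summing over $p>z$, we can couple all of these events with independent ones so that they agree outside a set of probability $O(K^2/z)$. By Cauchy-Schwarz, H\"older's inequality and \eqref{eq:moment} with $r=2m$, this changes \eqref{eq:summand} by at most $z^{-1/2+o(1)}$. There are at most $h_S^K=z^{o(1)}$ tuples, so the total change is also $z^{-1/2+o(1)}$.

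We now group the tuples by the partition of $\{1,\ldots,m\}$ that records which indices are equal. There are at most $K^K$ partitions. A partition with a singleton block contributes $0$. Consider a block $b$ of size $r\ge2$, and let $s=\min_{t\in b}s_t$. By H\"older's inequality and \eqref{eq:moment}, summing over its common index contributes a factor of at most
\[
u_s\Big(\frac{\Pi}{\rho h_s}\Big)^{r/2-1}\ \prod_{t\in b}\Big(\frac{h_s}{h_{s_t}}\Big)^{1/2}\cdot\exp(O(r2^r)).
\]
This saves a factor $B^{-1/2}$ unless $r=2$ and both members of $b$ have the same scale.

Let $U:=\max(1,u_1,\ldots,u_S)$. For a partition into such pairs, we drop the condition that different pairs have different indices, at a cost of $O(K^2U^K/B)$. Using \eqref{eq:sizes}, we obtain
\begin{equation}\label{eq:wick}
\E[M(\xi)\mid\F]=\sum_{\text{pairings}}\ \prod_{\{t,t'\}}u_{s_t}\,\E g_{s_t,j_t}g_{s_{t'},j_{t'}}+O\big(U^KB^{-1/2+o(1)}\big).
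\end{equation}
When every $u_s$ is replaced by $1$, the sum becomes Wick's formula for $\E M(g)$.

If $|u_s-1|\le B^{-1/4}$ for all $s$, then \eqref{eq:wick} differs from $\E M(g)$ by at most $B^{-1/4+o(1)}$. By Lemma \ref{lem:small}, the complementary event has probability $\ll B^{1/2}(\log z)/h_1\le h_1^{-1/2+o(1)}$. On that event the difference is at most $h_1^{o(1)}$, by \eqref{eq:sizes} and the trivial bound $U\le1/\rho\ll\log z$. Since $h_1\ge B$, the lemma follows.
\end{proof}

\subsection{Passing from the Model to the Primes}
To work with integers up to $x$, we truncate $\beta$. Let $\widetilde\beta(n):=\sum\mu(d)$, summed over the divisors $d\le D$ of $n$ that are products of small primes. For $j\ge1$, define $\widetilde\xi_{s,j}$ like $\xi_{s,j}$, but with $\widetilde\beta$ in place of $\beta$. The normalized count of primes on scale $s$ is
\[
\Delta_s(n):=\frac1{\sqrt{\ell h_s}}\sum_{0\le i<h_s}\Big(\frac{\phi(q)}q\vartheta(n+iq)-1\Big).
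\]
For $(n,q)=1$ and $I=[n,n+qh_s)$, the sum here equals $\frac{\phi(q)}qE(I;q,n)$. Since $\ell\asymp\phi(q)L/q$, there is an absolute constant $C$ such that
\begin{equation}\label{eq:DeltaM}
\pm\Delta_s(n)\le C\,\M^\pm(n)\qquad(1\le s\le S).
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $M(\xi)=\prod_{t=1}^m\xi_{s_t,j_t}$, where $m<K$, every $j_t\ge1$, and $\prod_tR_{j_t}\le x^{1/4}$. Then for each $s$,
\[
\A[M(\widetilde\xi)]=\E M(g)+O(B^{-1/5}),\qquad
\A[\Delta_sM(\widetilde\xi)]=\E[g_{s,0}M(g)]+O(B^{-1/5}).
\]
\end{lemma}

\begin{proof}
In the model, the role of $\frac{\phi(q)}q\vartheta$ is played by
\[
W(n):=\ell\cdot1_{(n,P)=1}=\rho^{-1}\beta(n)\big(1+\Pi^{1/2}\lambda_0(n)\big).
\]
Fix indices $0\le i,i_1,\ldots,i_m<h_S$. Let $Y(n):=\prod_t(\beta\lambda_{j_t})(n+i_tq)$, and let $\widetilde Y$ be the same product with $\widetilde\beta$. We claim that
\begin{equation}\label{eq:claim}
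\begin{aligned}
\A[\widetilde Y]&=\E Y+O(z^{-1/2+o(1)}),\\
\A\Big[\frac{\phi(q)}q\vartheta(n+iq)\widetilde Y\Big]&=\E[W(n+iq)Y]+O(z^{-1/2+o(1)}).
\end{aligned}
\end{equation}

Since $X_p=(1-p1_{p\mid n})/(p-1)$ and $G_j\ge1$, we can write $\widetilde\beta\lambda_j(n)=\sum_{d\mid n}y_j(d)$, where $y_j$ is supported on divisors $d\le DR_j$ of $P$ and $|y_j(d)|\le\Pi$. Multiplying out gives at most $D^Kx^{1/4}\le x^{1/3}$ terms. Collecting them,
\[
\widetilde Y(n)=\sum_{\substack{r\mid P\\r\le x^{1/3}}}\ \sum_{b\bmod r}c(r,b)1_{n\equiv b\bmod r},
\qquad
\sum_b|c(r,b)|\le(\Pi\tau(r))^K,
\]
and $\sum_{r,b}|c(r,b)|\le\Pi^Kx^{1/3}$. Each such $r$ is coprime to $qp_0$. Therefore
\[
\A[1_{n\equiv b\bmod r}]=\frac1r+O\Big(\frac{q\tau(q)}{\phi(q)x}\Big),
\]
which gives $\A[\widetilde Y]=\E\widetilde Y+O(x^{-1/2})$. Similarly,
\[
\A\Big[\frac{\phi(q)}q\vartheta(n+iq)1_{n\equiv b\bmod r}\Big]
=\frac{1_{(b+iq,r)=1}}{\phi(r)}+O\Big(\frac{\mathcal E(r)+L}{x}\Big),
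\]
where the term $L$ accounts for the primes dividing $qr$. The main term is exactly $\E[W(n+iq)1_{n\equiv b\bmod r}]$. By Cauchy-Schwarz, the trivial bound $\mathcal E(r)+L\ll xL/r$, and Theorem \ref{thm:BV}, the errors total
\[
\ll\Pi^K\Big(L\sum_{r\mid P}\frac{\tau(r)^{2K}}r\Big)^{1/2}e^{-c_0\sqrt L/2}
\ll L^{O(4^K)}e^{-c_0\sqrt L/2}\ll z^{-1}.
\]

To prove \eqref{eq:claim}, it remains to replace $\widetilde Y$ by $Y$ in the model. We have $\widetilde\beta(n)=\beta(n)$ unless the product of the small primes dividing $n$ exceeds $D$. By Rankin's trick, this has probability at most
\[
D^{-1/\log z}\prod_{p\le z}\Big(1+\frac{p^{1/\log z}-1}p\Big)\ll\frac1z .
\]
Moreover $\E|\widetilde\beta|^{2m}\le\prod_{p\le z}(1+4^K/p)=z^{o(1)}$. The small and large primes are independent, so H\"older's inequality and \eqref{eq:moment} give $\|Y\|_2+\|\widetilde Y\|_2\le z^{o(1)}$. Since $W\le\ell$, the claim \eqref{eq:claim} follows by Cauchy-Schwarz.

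We sum \eqref{eq:claim} over the at most $h_S^{K}=z^{o(1)}$ choices of indices. This gives
\[
\A[M(\widetilde\xi)]=\E M(\xi)+O(z^{-1/3}),\qquad
\A[\Delta_sM(\widetilde\xi)]=\E[Z_sM(\xi)]+O(z^{-1/3}),
\]
where
\[
Z_s:=\frac1{\sqrt{\ell h_s}}\sum_{0\le i<h_s}\big(W(n+iq)-1\big)=\xi_{s,0}+\Big(\frac{h_s}{\ell}\Big)^{1/2}(u_s-1).
\]
Lemma \ref{lem:gauss} evaluates $\E M(\xi)$ and $\E[\xi_{s,0}M(\xi)]$. The last term of $Z_s$ is $\F$-measurable. By Lemma \ref{lem:small} it has mean zero and variance $\ll(\log z)/\ell\ll1$. By Lemma \ref{lem:gauss} and Cauchy-Schwarz, its correlation with $M(\xi)$ is therefore $O(B^{-1/5})$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:max}}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Fix the sign $\pm$. For $1\le j\le J$, let $k_j:=4^j$ and
\[
w_j(y):=\frac{y^{2k_j-2}}{2\,(2k_j-3)!!}\Big(1\pm\frac{y}{\sqrt{2k_j-1}}\Big)^2 .
\]
This is a nonnegative polynomial of degree $2k_j$, and the absolute values of its coefficients sum to at most $1$. For a standard Gaussian $\gamma$, the formula $\E\gamma^{2k}=(2k-1)!!$ gives
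\begin{equation}\label{eq:w}
\E w_j(\gamma)=1,\qquad\E[\gamma w_j(\gamma)]=\pm\sqrt{2k_j-1}.
\end{equation}
Our weights are
\[
\nu_s:=\prod_{j=1}^Jw_j(\widetilde\xi_{s,j}),\qquad\nu:=\frac1S\sum_{s=1}^S\nu_s .
\]
Every monomial in $\nu_s$ or $\nu^4$ has degree at most $8\sum_jk_j<K$. Its product $\prod_tR_{j_t}$ is at most $\prod_jR_j^{8k_j}=x^{1/5}$. In both polynomials the absolute values of the coefficients sum to at most $1$. So Lemma \ref{lem:transfer} applies to them, with a total error $O(B^{-1/5})$.

The Gaussian $g_{s,0}-\sum_j\sigma_jg_{s,j}$ is independent of $g_{s,1},\ldots,g_{s,J}$. Hence \eqref{eq:w} and \eqref{eq:sigma} give
\begin{equation}\label{eq:shift}
\A[\pm\Delta_s\nu_s]=\sum_{j=1}^J\sigma_j\sqrt{2k_j-1}+o(1)\gg\sqrt J\qquad(1\le s\le S).
\end{equation}

Next we bound $\A[\nu^4]$. The Gaussian counterparts of $\nu_1,\ldots,\nu_S$ are independent. They have mean $1$ and fourth moment at most $K^K=S^{o(1)}$. Thus a quadruple of distinct scales contributes $1$ to the fourth moment of their sum. Each of the at most $6S^3$ other quadruples contributes at most $K^K$, by H\"older's inequality. It follows that
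\begin{equation}\label{eq:flat}
\A[\nu^4]\le1+\frac{6K^K}S+o(1)=1+o(1).
\end{equation}

Since $\nu_s\ge0$, we may combine \eqref{eq:shift}, \eqref{eq:DeltaM} and H\"older's inequality to get
\[
\sqrt J\ll\frac1S\sum_{s=1}^S\A[\pm\Delta_s\nu_s]\ll\A[\M^\pm\nu]\le\A\big[(\M^\pm)^{4/3}\big]^{3/4}\A[\nu^4]^{1/4}.
\]
The theorem follows from \eqref{eq:flat} and $J\gg\log\log\log H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $t>0$ and a reduced class $a$ mod $q$. Call an integer $n\le x/2$ in this class \emph{bad} if $\M^\pm(n)>t$. Take the least bad $n$, and select an interval attaining the maximum that defines $\M^\pm(n)$. Repeat this with the least bad integer not yet covered, until none remains.

The selected intervals are disjoint and lie in $[1,x]$, so they extend to a partition in $\mathcal P_x$. Each satisfies
\[
q\le\phi(q)L\le|I|\le\frac{\phi(q)}{t^2L}E(I;q,a)^2,\qquad\pm E(I;q,a)>0,
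\]
and so contains at most $2|I|/q$ members of the class. Summing over these intervals and over $a$, we find
\[
\A[1_{\M^\pm>t}]\le\frac{v^2}{t^2},\qquad\text{where}\quad v^2:=\frac{4V^\pm(x;q)}{xL}.
\]
Since $\A[1]\le2$, this yields
\[
\A\big[(\M^\pm)^{4/3}\big]\le\frac43\int_0^\infty t^{1/3}\min\Big(2,\frac{v^2}{t^2}\Big)\,dt\ll v^{4/3}.
\]
Theorem \ref{thm:max} now gives $v^2\gg\log\log\log H$.
\end{proof}

\subsection{The Corollaries}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:psi}]
The square root of the variation is a norm on sequences, and is at most the $\ell^1$ norm. Replacing $\vartheta$ by $\Lambda$ therefore changes it by $O(\sqrt x)$. Now apply Theorem \ref{thm:main} with $q=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
If $H$ is unbounded, then so is $V(x;q)/(xL)$, by Theorem \ref{thm:main}. In the other direction, the $\ell^1$ bound and \eqref{eq:pairs} give
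\[
V(x;q)\ll\sum_a\theta([1,x];q,a)^2+\frac{x^2}{\phi(q)}
\ll xL+x\sum_{k\le x/q}\frac{kq}{\phi(k)\phi(q)}+\frac{x^2}{\phi(q)}\ll(1+H)\,xL .\qedhere
\]
\end{proof}

\section{An Upper Bound on the Generalized Riemann Hypothesis}
Here we prove Theorem \ref{thm:GRH}. We use an elementary inequality.

\begin{lemma}\label{lem:sobolev}
Let $f$ be continuously differentiable on $[Y,2Y]$, and let $\eta>0$. For any points $y_0<y_1<\cdots<y_k$ of this interval,
\[
\sum_{i=1}^k|f(y_i)-f(y_{i-1})|^2\ll\eta\int_Y^{2Y}|f'|^2+\frac1\eta\int_Y^{2Y}|f|^2 .
\]
\end{lemma}

\begin{proof}
For a step of length at most $\eta$, apply Cauchy-Schwarz to $\int f'$. At either endpoint $y$ of a longer step, use $|f(y)|^2\le2\eta^{-1}\int|f|^2+2\eta\int|f'|^2$, with the integrals taken over the part of the step within distance $\eta$ of $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GRH}]
Given functions $f=(f_\chi)_{\chi\bmod q}$, put $f_a:=\phi(q)^{-1}\sum_\chi\overline\chi(a)f_\chi$, so that
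\begin{equation}\label{eq:orth}
\sum_a|f_a|^2=\frac1{\phi(q)}\sum_\chi|f_\chi|^2 .
\end{equation}
Define a seminorm by $\|f\|^2:=\sum_a\max\sum_i|f_a(y_i)-f_a(y_{i-1})|^2$, where the maximum is over increasing sequences in $\{\frac12,\frac32,\ldots,\lfloor x\rfloor+\frac12\}$. Then $V(x;q)=\|f\|^2$ for $f_\chi(y)=\theta([1,y],\chi)-\delta_\chi y$, where $\delta_\chi$ is $1$ for the principal character and $0$ otherwise. By the triangle inequality and \eqref{eq:orth}, every $f$ satisfies
\begin{equation}\label{eq:tv}
\|f\|\le\sum_{n\le x}\max_\chi|f_\chi(n+\tfrac12)-f_\chi(n-\tfrac12)| .
\end{equation}

Let $\chi^*$ be the primitive character inducing $\chi$, and let $T_0\asymp x^3$ be a power of $2$. At the half-integers $2<y\le x+1$, the explicit formula \cite[Chapters 17 and 19]{D} reads
\[
\sum_{n\le y}\Lambda(n)\chi^*(n)=\delta_\chi y-\sum_{|\varrho|<T_0}\frac{y^\varrho}\varrho+b_\chi(y)+O(1/x).
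\]
Here $\varrho=\frac12+i\gamma$ runs over the nontrivial zeros of $L(s,\chi^*)$, and $b_\chi'(y)\ll1/y$. By \eqref{eq:tv}, the last two terms, the integers $n\le2$, the proper prime powers and the primes dividing $q$ together contribute $O(\sqrt x)$ to the seminorm.

It remains to treat the functions $f^T_\chi(y):=\sum_{T\le|\varrho|<2T}y^\varrho/\varrho$, for the $O(L)$ powers of two with $\frac12\le T<T_0$. Each unit interval contains $O(L)$ of the ordinates $\gamma$. We apply the standard mean value bound
\[
\int_Y^{2Y}\Big|\sum_\gamma c_\gamma y^{i\gamma}\Big|^2\frac{dy}y\ll\sum_{m\in\mathbb Z}\Big(\sum_{m\le\gamma<m+1}|c_\gamma|\Big)^2
\]
to obtain
\[
\int_Y^{2Y}|f^T_\chi|^2\ll\frac{Y^2L^2}T,\qquad\int_Y^{2Y}|(f^T_\chi)'|^2\ll TL^2 .
\]
By \eqref{eq:orth} and Lemma \ref{lem:sobolev} with $\eta=Y/T$, the increments of $f^T$ within $[Y,2Y]$ contribute $O(\sqrt YL)$ to the seminorm. Summing over dyadic $Y\ll x$ gives $\|f^T\|\ll\sqrt xL$. Summing over $T$ then gives $V(x;q)^{1/2}\ll\sqrt xL^2$.

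For a single character, the same argument applies to $f_\chi$ alone, without the use of \eqref{eq:orth}.
\end{proof}

The partition into single points shows that the exponent $1$ of $x$ cannot be lowered. Lowering the power of the logarithm would improve von Koch's bound $\psi(x)-x\ll\sqrt x\log^2x$.

\end{document}
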